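\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qe}{Q_{\mathrm e}}
\newcommand{\Qo}{Q_{\mathrm o}}
\allowdisplaybreaks

\title[Sharp asymptotics of dissipative hyperbolic equations]
{Sharp asymptotics of higher order hyperbolic equations\\ with a strictly stable symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $Q(\partial_t,\partial_x)u=0$ in $\R^n$, where $Q=P_m+P_{m-1}+P_{m-2}$ and $P_j$ is homogeneous of degree $j$, assuming only that $Q(\lambda,i\xi)$ is strictly stable for $\xi\neq0$. For each such operator we find the exact decay or growth rate of the energies of every order, as an explicit integral over the sphere. We also find the exact rate of the regularity-loss decay and the asymptotic profile. This sharpens the estimates of D'Abbicco, and removes the assumptions of strict interlacing or isotropy from his profile theorems. For any number of lower order terms, we prove a two-sided estimate of the fundamental solution. With three such terms, each derivative may gain an arbitrarily small power of $t$.
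\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of the solution to
\begin{equation}\label{CP}
\begin{cases}
Q(\partial_t,\partial_x)u=0,& t\geq0,\ x\in\R^n,\\
\partial_t^ju(0,x)=u_j(x),& j=0,\dots,m-1.
\end{cases}
\end{equation}
Here $m\geq3$, $Q=P_m+\dots+P_{m-J}$, and $P_j(\lambda,\xi)$ is a real homogeneous polynomial of degree $j$. We put $c_j=P_j(1,0)$ and normalize $c_m=1$. We denote by $K$ the fundamental solution, so that $K(t)*f$ solves \eqref{CP} with data $(0,\dots,0,f)$.

\begin{definition}
We call $Q$ strictly stable if all roots of $Q(\cdot,i\xi)$ have negative real part for every $\xi\neq0$. We call $P_j$ strictly hyperbolic if the roots of $P_j(\cdot,\xi')$ are real and simple for every $\xi'\in S^{n-1}$.
\end{definition}

Our main results concern two lower order terms.

\begin{hypothesis}\label{H}
We have $J=2$ and $c_{m-1},c_{m-2}>0$. For every $\xi'\in S^{n-1}$, the roots $a_j$ of $P_m(\cdot,\xi')$, $b_l$ of $P_{m-1}(\cdot,\xi')$ and $d_j$ of $P_{m-2}(\cdot,\xi')$ are real, and:
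\begin{itemize}
\item $b_1<\dots<b_{m-1}$;
\item the roots interlace, that is, $a_l\leq b_l\leq a_{l+1}$ and $b_j\leq d_j\leq b_{j+1}$;
\item no root is common to all three polynomials.
\end{itemize}
\end{hypothesis}

\begin{lemma}[{\cite{VR}; see \cite[Lemma 1.2]{D}}]
If $J=2$ and $c_{m-1},c_{m-2}>0$, then Hypothesis~\ref{H} is equivalent to the strict stability of $Q$.
\end{lemma}

For $q\in[1,2]$, an integer $k\geq0$ and $s\geq0$, let
\[ \frac1r=\frac1q-\frac12,\qquad \sigma=\frac nr+k+s-(m-3). \]
D'Abbicco \cite[Theorems 1 and 2]{D} estimated $\|\partial_t^ku(t)\|_{\dot H^s}$ for regular data in $L^q$ and $\sigma>0$ ($\sigma\geq0$ if $q=2$). His rate is $t^{-\sigma/2}$ if the interlacing is strict. Under Hypothesis~\ref{H} it is
\begin{equation}\label{old}
t^{-\min\{\sigma/4,\,(\sigma-1)/2\}}+t^{-\nu/2},
\end{equation}
where $\nu\geq1$ counts additional derivatives of the data. He also described the asymptotic profile when the interlacing is strict, or when $Q$ is isotropic.

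The bound \eqref{old} comes from expanding the roots of $Q$ along each ray. These expansions are not uniform in $\xi'$, and the true rate depends on how the interlacing degenerates near the exceptional directions. We show that it is determined by the functions
\begin{equation}\label{hg}
h_l(\xi')=|P_{m-2}(b_l,\xi')|,\qquad g_l(\xi')=h_l(\xi')+|\partial_\lambda P_{m-2}(b_l,\xi')|^2 .
\end{equation}
The first vanishes where $b_l$ is a root of $P_{m-2}$, and the second where it is a double root. For $t\geq1$, let $g_{l,t}=g_l+1/t$ and
\begin{equation}\label{phi}
\phi_{l,\sigma,r}(t,\xi')=\begin{cases}
g_{l,t}^{(\sigma-1)/2}\big(t h_l+\sqrt{t g_{l,t}}\big)^{-\sigma/2}&\text{if }\sigma>0,\\
g_{l,t}^{-1/2}\log^{1/r}(2+tg_l)&\text{if }\sigma=0,\\
t^{-\sigma}g_{l,t}^{-(1+\sigma)/2}&\text{if }-1<\sigma<0,\\
t\log^{1/r}(2+1/g_{l,t})&\text{if }\sigma=-1,\\
t^{-\sigma}&\text{if }\sigma<-1.
\end{cases}
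\end{equation}
The rate produced by the low frequencies is
\[ \Phi_{\sigma,r}(t)=\sum_{l=1}^{m-1}\|\phi_{l,\sigma,r}(t,\cdot)\|_{L^r(S^{n-1})}. \]
For the high frequencies, define $\tilde h_l,\tilde g_l$ by \eqref{hg} with $P_m$ in place of $P_{m-2}$. There is a rational $\theta\in[0,1]$ such that, with $\sup\emptyset=0$,
\begin{equation}\label{theta}
y+\max_l\,\sup\{\tilde g_l(\xi'):\ \tilde h_l(\xi')\leq y\}\asymp y^\theta\qquad\text{as }y\to0^+.
\end{equation}
Indeed, the left side lies between $y$ and a constant, and it is semialgebraic, so it has a Puiseux expansion. We put
\[ \Psi_\nu(t)=t^{-\frac{\nu-\theta}{2(1-\theta)}}\quad\text{if }\theta<1,\qquad \Psi_\nu(t)=e^{-ct}\quad\text{if }\theta=1, \]
where $c=c(Q)>0$ is small.

\begin{theorem}\label{T1}
Assume Hypothesis~\ref{H}. Let $q\in[1,2]$, $k\geq0$, $s\geq0$ and $\nu\geq1$. If $P_m$ is strictly hyperbolic, any $\nu\geq0$ is allowed. Then, for $t\geq1$,
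\begin{equation}\label{main}
\|\partial_t^ku(t)\|_{\dot H^s}\lesssim\sum_{j=0}^{m-1}\Big(\Phi_{\sigma+(m-3-j)_+,r}(t)\,\|\hat u_j\|_{L^{q'}(|\xi|\leq1)}+\Psi_\nu(t)\,\|u_j\|_{H^{k+s+\nu-j}}\Big).
\end{equation}
In particular, the estimate holds with $\|u_j\|_{L^q}$ in place of the first norm.
\end{theorem}

There is no restriction on $\sigma$, and both rates are attained for each individual operator.

\begin{theorem}\label{T2}
Under the same assumptions, let $k=0$. For all sufficiently large $t$:
\begin{enumerate}[(i)]
\item The supremum of $\|K(t)*f\|_{\dot H^s}$ over $\hat f$ supported in $\{|\xi|\leq1\}$, with $\|\hat f\|_{L^{q'}}\leq1$, is comparable to $\Phi_{\sigma,r}(t)$. If $q=1$ or $q=2$, the same holds with the constraint $\|f\|_{L^q}\leq1$.
\item If $\theta<1$, the supremum over $\hat f$ supported in $\{|\xi|\geq1\}$, with $\|f\|_{H^{s+\nu-(m-1)}}\leq1$, is comparable to $\Psi_\nu(t)$.
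\end{enumerate}
\end{theorem}

The rates depend on $k,s$ only through $k+s$. They are therefore exact for the energy $\sum_{j\leq k}\|\partial_t^ju\|_{\dot H^{k+s-j}}$, although a single time derivative may decay faster. For $q=1$, the rate $\Phi_{\sigma,2}$ is attained by all regular data with a nonzero moment (Theorem~\ref{T4}).

Optimality in the $L^q$ norm for $1<q<2$ is treated in \S\ref{sec:Lq}. The exponent of $\Phi_{\sigma,r}$ remains optimal if $n\leq2$ or $Q$ is isotropic. In general, $L^r(S^{n-1})$ must be replaced by a Fourier restriction norm. We evaluate this norm, up to logarithms, for $n=3$, but not for $n\geq4$.

\begin{corollary}\label{C}
Assume Hypothesis~\ref{H}, and let $\sigma>0$ and $t\geq2$.
\begin{enumerate}[(i)]
\item We always have $t^{-\sigma/2}\lesssim\Phi_{\sigma,r}(t)\lesssim t^{-\min\{\sigma/4,(\sigma-1)/2\}}$.
\item We have $\Phi_{\sigma,r}(t)\asymp t^{-\sigma/2}$ if and only if, for every $l$, $h_l>0$ a.e.\ and $g_l^{(\sigma-1)/2}h_l^{-\sigma/2}\in L^r(S^{n-1})$. For $q=2$, this means that $P_{m-2}$ and $P_{m-1}$ interlace strictly.
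\item If $P_{m-2}$ is strictly hyperbolic and $\{\xi':\min_lh_l\leq y\}$ has measure $\asymp y^\kappa$ as $y\to0^+$, then
\[ \Phi_{\sigma,r}(t)\asymp\begin{cases}
t^{-\sigma/2}&\text{if }\sigma<2\kappa/r,\\
t^{-\sigma/2}\log^{1/r}t&\text{if }\sigma=2\kappa/r,\\
t^{-\sigma/4-\kappa/(2r)}&\text{if }\sigma>2\kappa/r.
\end{cases} \]
\end{enumerate}
\end{corollary}

\begin{remark}
Since $\Psi_\nu\lesssim t^{-\nu/2}$, we recover \eqref{old} as the worst case. Strict interlacing gives $h_l\asymp1$ and $\theta=1$, hence \cite[Theorem 1]{D} for $J=2$. Three statements in the arXiv version of \cite{D}, whose numbering we use, need correction. They are Theorem~4(ii), the exponential decay in Proposition~5.2, and the exponent attached to $u_{m-4}$ in Theorems~2 and~4 when $\sigma<1$. See Examples~\ref{E2} and~\ref{E3} and Remark~\ref{R}.
\end{remark}

We now allow any number $J$ of lower order terms. Write
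\[ \Qe=P_m-P_{m-2}+P_{m-4}-\dots,\qquad \Qo=P_{m-1}-P_{m-3}+\dots \]
The Hermite--Biehler theorem \cite[Theorem 6.3.4]{RS} expresses strict stability through the strict interlacing of $\Qe$ and $\Qo$. The next result makes this criterion quantitative. Let $Z(\xi)$ be the set of real roots of $(\Qe\Qo)(\cdot,\xi)$. For $\omega\in Z(\xi)$, put
\[ \gamma(\omega)=\Big|\frac{\Qo}{\partial_\lambda\Qe}(\omega,\xi)\Big|\ \text{ if }\Qe(\omega,\xi)=0,\qquad
\gamma(\omega)=\Big|\frac{\Qe}{\partial_\lambda\Qo}(\omega,\xi)\Big|\ \text{ if }\Qo(\omega,\xi)=0. \]

\begin{theorem}\label{T3}
Let $Q$ be strictly stable, with $J$ arbitrary. For every $\xi\neq0$, the roots $\lambda_j$ of $Q(\cdot,i\xi)$ satisfy
\[ \tfrac12\min_{Z(\xi)}\gamma\leq-\max_j\Re\lambda_j\leq m\min_{Z(\xi)}\gamma. \]
Moreover, for every $t>0$, with constants depending only on $m$ and $k$,
\begin{align*}
|\partial_t^k\hat K(t,\xi)|&\lesssim\sum_{\omega\in Z(\xi)}\frac{(|\omega|+1/t)^k\,e^{-t\gamma(\omega)/8}}{t\,|Q(1/t+i\omega,i\xi)|},\\
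\frac1t\int_t^{2t}|\hat K(t',\xi)|\,dt'&\gtrsim\sum_{\omega\in Z(\xi)}\frac{e^{-2mt\gamma(\omega)}}{t\,|Q(1/t+i\omega,i\xi)|}.
\end{align*}
\end{theorem}

For $J=1$, stability forces strict interlacing \cite{VD}, and each derivative gains $t^{-1/2}$ \cite{D}. For $J=2$, each derivative gains at least $t^{-1/4}$. Example~\ref{E4} shows that for $J=3$ there is no such gain independent of $m$.

\medskip

The closest earlier work is \cite{D}. It was preceded by \cite{DJ16,DJ17}, where the lower order terms are $\lambda$-derivatives of $P_m$. Ruzhansky and Smith \cite{RuS} obtain dispersive estimates for general hyperbolic equations from assumptions on the complex roots of the full symbol. Isotropic third order models of Moore--Gibson--Thompson type are studied in detail in \cite{PS,CI,CLL}. For first order systems, see \cite{SK}, and \cite{BZ} for dissipation which degenerates in some directions. The partial fraction and monotone phase arguments used below are classical in the Hermite--Biehler theory.

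\begin{Not}
We write $\rho=|\xi|$, $\xi'=\xi/\rho$, $q'=q/(q-1)$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\|f\|_{\dot H^s}=\|\rho^s\hat f\|_{L^2}$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of time, of the frequency (including its direction) and of the data. For points $z_1,\dots,z_N$ in the upper half-plane and $T>0$, we put
\[ \Pi_j(T)=\prod_{j'\neq j}\big(|z_j-\bar z_{j'}|+1/T\big). \]
\end{Not}

\section{Uniform asymptotics of the roots and profile of the solution}\label{sec:roots}

We treat low and high frequencies together. With all polynomials evaluated at $(z,\xi')$, let
\[ \begin{array}{lllll}
\text{low:}&\eps=\rho,&(A,B,D)=(P_{m-2},P_{m-1},P_m),&N=m-2,&\alpha_j=d_j,\\
\text{high:}&\eps=1/\rho,&(A,B,D)=(P_m,-P_{m-1},P_{m-2}),&N=m,&\alpha_j=a_j.
\end{array} \]
In both cases
\[ Q(i\rho z,i\xi)=(i\rho)^NF(z),\qquad F=A+i\eps B-\eps^2D. \]
Fix $R=3+\max_{j,\xi'}|a_j|$. Reading $\tilde h_l,\tilde g_l$ for $h_l,g_l$ at high frequencies, put
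\[ G_l=\sqrt{g_l+\eps^2},\qquad \Gamma_l=\frac{h_l+\eps^2}{g_l+\eps^2}\leq1. \]

\begin{lemma}\label{L1}
Assume Hypothesis~\ref{H}, and let $\eps$ be small. Then $F$ has exactly $N$ roots in $\{|z|\leq R\}$, which may be labelled so that $|z_j-\alpha_j|\lesssim\eps$. In this disc, $|F(z)|\asymp\prod_j|z-z_j|$. Moreover, uniformly for $T\geq1$:
\begin{enumerate}[(i)]
\item for each $j$ there is $l$ with $\Im z_j\gtrsim\eps\Gamma_l$ and $\Pi_j(T)\gtrsim G_l+1/T+|B(z_j)|$;
\item for each $l$ there is $j$ with $\Im z_j\lesssim\eps\Gamma_l$ and $\Pi_j(T)\lesssim G_l+1/T$.
\end{enumerate}
\end{lemma}

Thus $\Gamma_l$ measures the damping of a mode, and $1/G_l$ its amplitude. To obtain a profile, we must approximate each $z_j$ at low frequencies with an error much smaller than $\Im z_j$. For small $\rho$, define $\zeta_1,\dots,\zeta_{m-2}$ as follows.
\begin{itemize}
\item If $d_{j+1}-d_j\leq\rho^{2/3}$, let $b=b_{j+1}$ and $\check A(z)=A(z)/((z-d_j)(z-d_{j+1}))$. Then $\zeta_j,\zeta_{j+1}$ are the roots of
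\begin{equation}\label{pair}
F_0(z)=\check A(b)(z-d_j)(z-d_{j+1})+i\rho B'(b)(z-b)-\rho^2D(b).
\end{equation}
These pairs of indices are disjoint, by interlacing.
\item For all other $j$,
\begin{equation}\label{single}
\zeta_j=y_j-i\rho\,\frac{B(y_j)}{A'(d_j)},\qquad y_j=d_j+\rho^2\,\frac{D(d_j)}{A'(d_j)}.
\end{equation}
\end{itemize}
Along a fixed ray, these formulas reproduce the three expansions of \cite[Lemma 5.1]{D}. The new point is that the error is uniform.

\begin{lemma}\label{L2}
With a suitable order within each pair, $|z_j-\zeta_j|\lesssim\rho^{1/3}\,\Im z_j$.
\end{lemma}

\subsection*{Asymptotic profile of the solution}

Fix a small $\delta>0$. Let $\hat w=0$ for $\rho>\delta$, and
\[ \hat w(t,\xi)=\frac1{c_{m-2}(i\rho)^{m-3}}\sum_{j=1}^{m-2}\frac{e^{it\rho\zeta_j}}{\prod_{j'\neq j}(\zeta_j-\zeta_{j'})}\qquad\text{for }\rho\leq\delta, \]
taking the limit if two of the $\zeta_j$ coincide. As in \cite{D}, let
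\[ M=\int_{\R^n}(u_{m-1}+c_{m-1}u_{m-2}+c_{m-2}u_{m-3})\,dx. \]

\begin{theorem}\label{T4}
Assume Hypothesis~\ref{H}, and let $q=1$. Take $\nu$ as in Theorem~\ref{T1}, so large that $\Psi_\nu=o(\Phi_{\sigma,2})$, and let $u_j\in L^1\cap H^{k+s+\nu-j}$. Then
\[ \|\partial_t^k(u-Mw)(t)\|_{\dot H^s}=o(\Phi_{\sigma,2}(t))\qquad\text{as }t\to\infty. \]
If $k=0$ and $M\neq0$, then $\|u(t)\|_{\dot H^s}\asymp|M|\,\Phi_{\sigma,2}(t)$ for all large $t$.
\end{theorem}

\section{Some examples}

\begin{example}\label{E1}
Let $n\geq2$, and add friction and a drift to a Moore--Gibson--Thompson operator:
\[ Q=\partial_t(\partial_t^2-4\Delta)+(\partial_t^2-\Delta)+(\partial_t-a\partial_{x_1}),\qquad 0\leq a\leq1. \]
Here $h_l=1\pm a\xi_1'$. Take data in $L^1\cap H^\infty$ with $M\neq0$. If $a<1$, then $\|u(t)\|_{\dot H^s}\asymp t^{-n/4-s/2}$. If $a=1$, Corollary~\ref{C}(iii) applies with $\kappa=(n-1)/2$, and
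\[ \|u(t)\|_{\dot H^s}\asymp t^{-\frac{2n-1}8-\frac s4}. \]
The bound given by \cite{D} is $t^{-n/8-s/4}$.
\end{example}

\begin{example}\label{E2}
Let $n\geq2$, $m=4$ and
\[ P_4=(\lambda^2-\rho^2)(\lambda^2-9\rho^2),\qquad P_3=\lambda(\lambda^2-4\rho^2)+\xi_1^3,\qquad P_2=\lambda(\lambda-\xi_1). \]
Put $y=\xi_1'$. The signs of $P_3(\cdot,\xi')$ at $-3,-1,1,3$ alternate, and its values at $0$ and $y$ are $y^3$ and $2y^3-4y$. Hence Hypothesis~\ref{H} holds, and the interlacing is strict except at the double root of $P_2$ for $y=0$. Since $b_2\sim y^3/4$ as $y\to0$, we have $h_2\asymp y^4$ and $g_2\asymp y^2$, while $h_1,h_3\asymp1$.

For $\sigma>2-2/r$, the main contribution comes from $|y|\asymp t^{-1/6}$, and
\[ \Phi_{\sigma,r}(t)\asymp t^{-\frac\sigma3+\frac16\left(1-\frac1r\right)}. \]
Each derivative gains only $t^{-1/3}$, although the damping is of order $\rho^2$ along every ray. For $q=2$ and $\sigma>2$, this is slower than the rate $t^{-(\sigma-1)/2}$ stated in \cite[Theorem 4(ii)]{D}.
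\end{example}

\begin{example}\label{E3}
Keep the same $P_3$, and take $P_4=\lambda(\lambda-\xi_1)(\lambda^2-9\rho^2)$ and $P_2=\lambda^2-\rho^2$. Now $\tilde h_2\asymp y^4$ and $\tilde g_2\asymp y^2$, so $\theta=1/2$. The exact high frequency rate is $t^{-(\nu-1/2)}$. For $\nu>1$, this is faster than $t^{-\nu/2}$ in \eqref{old}. It is not exponential, although the interlacing is strict away from the double root of $P_4$, as required in \cite[Proposition 5.2]{D}.
\end{example}

\begin{example}\label{E4}
Define homogeneous Chebyshev polynomials by $P_0=1$, $P_1=\lambda$ and $P_{j+1}=\lambda P_j-\rho^2P_{j-1}$. Consecutive ones interlace strictly. Let $m\geq4$ and
\[ Q=P_m+P_{m-1}+P_{m-2}+P_{m-3}. \]
Put $H_0=1$, $H_1=\lambda$ and $H_j=P_j-P_{j-2}$ for $j\geq2$. Then $H_2=\lambda H_1-(1+\rho^2)H_0$, and $H_{j+1}=\lambda H_j-\rho^2H_{j-1}$ for $j\geq2$. Thus $\Qe=H_m$ and $\Qo=H_{m-1}$ are consecutive monic orthogonal polynomials. They interlace strictly, so $Q$ is strictly stable. By induction, the two recurrences give
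\[ \Qe P_{m-1}-\Qo P_m=-\lambda\rho^{2m-4}. \]
As $\rho\to0$, we have $\Qe\to\lambda^{m-2}(\lambda^2-1)$, so $\Qe$ has a root $\omega\to1$. There, $\Qo\sim\rho^{2m-4}$ and $\gamma(\omega)\sim\rho^{2m-4}/2$. For large $t$ and $t\rho^{2m-4}\leq1$, it follows that $t|Q(1/t+i\omega,i\xi)|\lesssim1$. By Theorem~\ref{T3}, every Schwartz function $f$ with $\hat f(0)\neq0$ satisfies, for large $t$,
\[ \sup_{t\leq t'\leq2t}\|K(t')*f\|_{\dot H^s}\gtrsim|\hat f(0)|\,t^{-\frac{n/2+s}{2m-4}}. \]
\end{example}

\section{Proofs of the root asymptotics and of Theorems~\ref{T1}--\ref{T4}}

\subsection*{Proof of Lemmas~\ref{L1} and~\ref{L2}}

\begin{proof}[Proof of Lemma~\ref{L1}]
Let $\beta=\min_{l,\xi'}(b_{l+1}-b_l)>0$. By interlacing, $[\alpha_j,\alpha_{j+1}]$ contains a root of $B$, and $\alpha_{j+2}-\alpha_j\geq\beta$. Call $\{j,j+1\}$ a \emph{close pair} if $\alpha_{j+1}-\alpha_j<\beta/4$. Close pairs are disjoint.

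\emph{Location of the roots.} Let $|z|\leq R$ and $\varrho=\min_j|z-\alpha_j|$. We claim that
\[ \varrho|B(z)|+\varrho^2\lesssim|A(z)|. \]
At most two of the $\alpha_j$ lie within $\beta/3$ of $z$. If at most one does, then $|A(z)|\gtrsim\varrho$. If two do, at distances $\varrho\leq\varrho'$, then $|A(z)|\gtrsim\varrho\varrho'$, and $|B(z)|\lesssim\varrho'$ because $B$ vanishes between them. This proves the claim.

Hence $|F-A|<|A|/2$ where $\varrho\geq C\eps$, and Rouch\'e's theorem gives the roots $z_j$. The polynomial $U=F/\prod_j(z-z_j)$ has no zero in the disc, and $|U|\asymp1$ on its boundary. So $|U|\asymp1$ in the disc, and $|U'(b_l)|\lesssim1$.

\emph{Imaginary parts.} Interlacing gives $A(b_l)/B'(b_l)\geq0\geq D(b_l)/B'(b_l)$, and these numbers never vanish together. By compactness,
\[ \mu_l:=F(b_l)/B'(b_l)\asymp h_l+\eps^2=\Gamma_lG_l^2. \]
We expand in partial fractions:
\[ \frac{A-\eps^2D}{B}=-\mu_0z+\text{(real constant)}+\sum_l\frac{\mu_l}{z-b_l}. \]
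At high frequencies, $\mu_0=1/c_{m-1}$. At low frequencies, $\mu_0=\eps^2/c_{m-1}$ and $\max_l\mu_l\gtrsim1$, since $A$ cannot vanish at $m-1$ points. At $z_j$, the left side equals $-i\eps$. Taking imaginary parts, we get
\begin{equation}\label{im}
\frac{\eps}{\Im z_j}=\mu_0+\sum_l\frac{\mu_l}{|z_j-b_l|^2}\asymp1+\sum_l\frac{\Gamma_lG_l^2}{|z_j-b_l|^2}.
\end{equation}

\emph{Proof of (ii).} Fix $l$, and let $z_j$ be a root nearest to $b_l$. Put $\varrho=|z_j-b_l|$ and $\Lambda=\prod_{j'\neq j}|z_{j'}-b_l|$. At most one factor of $\Lambda$ is smaller than $\beta/3$, so $\varrho\lesssim\Lambda$. Also,
\[ |F(b_l)|\asymp\varrho\Lambda,\qquad |F'(b_l)|=|U(b_l)|\Lambda+O(\varrho). \]
Therefore $\Lambda\asymp|F'(b_l)|+|F(b_l)|^{1/2}$. Since $F'(b_l)=A'(b_l)+O(\eps)$ and $|F(b_l)|\asymp h_l+\eps^2$, we conclude that
\begin{equation}\label{dist}
\Lambda\asymp G_l,\qquad \min_j|z_j-b_l|\asymp\Gamma_lG_l.
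\end{equation}
Now (ii) follows from \eqref{im} and from $|z_j-\bar z_{j'}|\leq2|z_{j'}-b_l|$.

\emph{Proof of (i).} Fix $j$, and let $b_l$ be a root of $B$ nearest to $z_j$. The other terms of the sum in \eqref{im} are bounded, so \eqref{dist} gives $\Im z_j\gtrsim\eps\Gamma_l$. If $j$ is in no close pair, then $\Pi_j(T)\gtrsim1$, and we are done.

Let $\{j,j'\}$ be a close pair. Then $b_l$ lies between $\alpha_j$ and $\alpha_{j'}$, and all other roots of $F$ are at distance at least $\beta/2$ from it. By \eqref{dist}, the farther of $z_j,z_{j'}$ is at distance $\asymp G_l$ from $b_l$. By \eqref{im}, its imaginary part is $\asymp\eps$. Hence
\begin{equation}\label{gap}
G_l\asymp\max\{|z_j-b_l|,|z_{j'}-b_l|\}\lesssim|\alpha_j-\alpha_{j'}|+\eps\lesssim|z_j-\bar z_{j'}|\lesssim G_l.
\end{equation}
Thus $\Pi_j(T)\asymp G_l+1/T$ and $|B(z_j)|\lesssim G_l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
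Consider first \eqref{single}, and let $a=|A'(d_j)|\gtrsim\rho^{2/3}$. For $l$ as in Lemma~\ref{L1}(i), we have $G_l\lesssim a$: either $a\asymp1$, or \eqref{gap} applies. So $\Im z_j\gtrsim\rho^3/a^2$.

We have $|y_j-d_j|\lesssim\rho^2/a\lesssim\rho$. By Taylor's formula, $F(y_j)=i\rho B(y_j)+O(\rho^4/a^2)$, and $F'=A'(d_j)(1+O(\rho/a))$ on the segment from $y_j$ to $z_j$. Consequently,
\[ z_j-y_j=(\zeta_j-y_j)(1+O(\rho/a))+O(\rho^4/a^3). \]
Since $|\zeta_j-y_j|=|\Im\zeta_j|\leq\Im z_j+|z_j-\zeta_j|$, we obtain $|z_j-\zeta_j|\lesssim(\rho/a)\Im z_j$, as required.

Consider now \eqref{pair}. Write $\{j,j'\}$ for the pair, in either order, and $b=b_l$. By \eqref{gap}, $G_l\lesssim\rho^{2/3}$. Since $\Gamma_lG_l\lesssim|z_j-b|\lesssim G_l$, formula \eqref{im} gives $\Im z_j\gtrsim\rho|z_j-b|/G_l$.

For $\eta\leq1/2$, take the discs with centers $z_j,z_{j'}$ and radii $\eta\Im z_j,\eta\Im z_{j'}$. Let $z$ be on the boundary of their union, say on the first circle. Then $|z-z_{j'}|\geq\eta\Im z_{j'}$, and
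\[ |z_j-z_{j'}|\leq|z-z_{j'}|+\eta\Im z_{j'}+\tfrac12|z_j-z_{j'}|. \]
So $|z-z_{j'}|\gtrsim\eta|z_j-\bar z_{j'}|\asymp\eta G_l$, and $|F(z)|\gtrsim\eta^2\rho|z_j-b|$. On the other hand, $|\check A|\asymp1$ near $b$ and $|z-b|\leq2|z_j-b|$, so that
\[ \Big|\frac{F(z)}{\check A(z)}-\frac{F_0(z)}{\check A(b)}\Big|\lesssim\rho|z-b|^2+\rho^2|z-b|\lesssim\rho^{5/3}|z_j-b|. \]
Rouch\'e's theorem applies with $\eta=C\rho^{1/3}$ and $C$ large. If the discs are disjoint, each contains one root of $F_0$. Otherwise $\Im z_j\asymp\Im z_{j'}$, and their union contains both roots. In either case the claim follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{T3}}

The following lemma allows multiple roots.

\begin{lemma}\label{L3}
Let $p(z)=\prod_{j=1}^N(z-z_j)$, with $\Im z_j>0$, and let $T>0$. Let $\mathcal C$ be the boundary of the union of the discs with centers $z_j$ and radii $\varrho_j=\frac12\Im z_j+1/T$, and let $\mathcal C_j$ be its part on the $j$-th circle. With constants depending only on $N$:
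\begin{enumerate}[(i)]
\item We have $|p|\gtrsim\varrho_j\Pi_j(T)$ on $\mathcal C_j$, and
\[ \int_{\mathcal C_j}\frac{|e^{iTz}|}{|p(z)|}\,|dz|\lesssim\frac{e^{-T\Im z_j/2}}{\Pi_j(T)}. \]
\item Let $\psi$ be holomorphic near the roots of $p$, and let $Y(T')$ be the sum of the residues of $\psi(z)e^{iT'z}/p(z)$ there. For $0<L\leq T$ and every $j$,
\[ \frac1L\int_T^{T+L}|Y(T')|\,dT'\gtrsim|\psi(z_j)|\,\frac{e^{-2T\Im z_j}}{\Pi_j(L)}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal C_j$ we have $|z-z_{j'}|\geq\varrho_{j'}$. Since $\varrho_j\leq\varrho_{j'}+\frac12|z_j-z_{j'}|$, we get $|z_j-z_{j'}|\leq4|z-z_{j'}|$, and then $|z_j-\bar z_{j'}|+1/T\leq8|z-z_{j'}|$. Also $\Im z\geq\frac12\Im z_j-1/T$. This proves (i).

For (ii), put $\tau_{j'}=(2N)^{-1}(|z_j-\bar z_{j'}|+1/L)^{-1}$, and let $T\leq T'\leq T+L/2$. The function
\[ \frac{\psi(z)e^{iT'z}}{z-z_j}\prod_{j'\neq j}\frac{e^{i\tau_{j'}z}-e^{i\tau_{j'}z_{j'}}}{z-z_{j'}} \]
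has no pole other than $z_j$. Since $|e^v-1|\geq|v|/2$ for $|v|\leq1/2$, its residue has modulus at least $|\psi(z_j)|e^{-2T\Im z_j}\prod_{j'\neq j}(\tau_{j'}/2)$. Expanding the numerators, we see that this residue is a combination of $2^{N-1}$ values $Y(T'+\tau)$. The coefficients have modulus at most $1$, and the shifts $\tau\in[0,L/2]$ do not depend on $T'$. Integration in $T'$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $p(z)=i^{-m}Q(iz,i\xi)=\Qe(z,\xi)-i\Qo(z,\xi)$. Its roots $z_j=-i\lambda_j$ lie in the upper half-plane, and $i^{m-1}\hat K$ is the sum of the residues of $e^{itz}/p$. For real $\omega$,
\[ \frac{d}{d\omega}\arg p(\omega)=\sum_j\frac{\Im z_j}{|\omega-z_j|^2}=\frac{\Qe'\Qo-\Qe\Qo'}{\Qe^2+\Qo^2}. \]
On $Z(\xi)$, this quantity equals $1/\gamma(\omega)$.

Fix $j$. Across the interval $|\omega-\Re z_j|\leq\Im z_j$, the argument of $p$ increases by at least $\pi/2$. So this interval contains some $\omega\in Z(\xi)$, for which $|\omega-z_j|\leq\sqrt2\,\Im z_j$ and $\gamma(\omega)\leq2\Im z_j$. Moreover $|\omega-z_{j'}|\leq3|z_j-\bar z_{j'}|$, whence
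\[ t|p(\omega-i/t)|\lesssim(1+t\Im z_j)\,\Pi_j(t). \]
With $T=t$, we have $|z|\lesssim(|\omega|+1/t)(1+t\Im z_j)$ on $\mathcal C_j$. Lemma~\ref{L3}(i) gives the upper bound, since
\[ (1+t\Im z_j)^{k+1}e^{-t\Im z_j/2}\lesssim e^{-t\gamma(\omega)/8}. \]

Conversely, fix $\omega\in Z(\xi)$, and let $z_j$ be a nearest root. Then $\Im z_j\leq|\omega-z_j|\leq m\gamma(\omega)$. Also $|z_j-\bar z_{j'}|\leq2|\omega-z_{j'}|$, so $\Pi_j(t)\lesssim t|p(\omega-i/t)|$. Lemma~\ref{L3}(ii), with $L=T=t$, gives the lower bound. The two comparisons between $\gamma$ and $\Im z_j$ also prove the first assertion.
\end{proof}

\subsection*{Proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T4}}

We return to the notation of \S\ref{sec:roots}, and put $T=t\rho$. By Lemma~\ref{L1}(i), for $T\geq1$ and some $c>0$,
\begin{equation}\label{V}
\sum_j\frac{e^{-T\Im z_j/2}}{\Pi_j(T)}\lesssim V:=\sum_l\frac{e^{-cT\eps\Gamma_l}}{G_l+1/T}.
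\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $S_j$ be the polynomial part, in $\lambda$, of $\lambda^{-j-1}Q(\lambda,i\xi)$. The Laplace transform gives
\begin{equation}\label{rep}
\partial_t^k\hat u(t,\xi)=\frac1{2\pi i}\oint\lambda^ke^{\lambda t}\,\frac{\sum_jS_j\,\hat u_j}{Q(\lambda,i\xi)}\,d\lambda,
\end{equation}
where the contour encloses all roots. For $\delta\leq\rho\leq1/\delta$, a fixed contour in the left half-plane gives the bound $Ce^{-ct}\sum_j|\hat u_j|$.

\emph{High frequencies.} We use the contour $i\rho\mathcal C$, on which $|\lambda|\lesssim\rho$ and $|S_j|\lesssim\rho^{m-1-j}$. By Lemma~\ref{L3}(i) and \eqref{V},
\[ |\partial_t^k\hat u|\lesssim V\sum_j\rho^{k-j}|\hat u_j|. \]
Here $T\eps=t$, so we need $\eps^\nu G_l^{-1}e^{-ct\Gamma_l}\lesssim\Psi_\nu(t)$.

Taking $y=\tilde h_l+\eps^2$ in \eqref{theta}, we get $G_l^2\lesssim y^\theta$, and so $\Gamma_l\gtrsim\eps^{2-2\theta}$. Also $\eps/G_l\leq\Gamma_l^{1/2}\leq1$. Let $\nu\geq1$. If $\theta=1$, the claim follows at once. If $\theta<1$, it follows from
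\[ \eps^\nu/G_l\lesssim\Gamma_l^{\frac12+\frac{\nu-1}{2-2\theta}}=\Gamma_l^{\frac{\nu-\theta}{2-2\theta}}. \]
If $P_m$ is strictly hyperbolic, then $G_l\asymp1$ and $\theta\in\{0,1\}$. In this case we use $\eps^\nu\lesssim\Gamma_l^{\nu/2}$, which holds for all $\nu\geq0$.

\emph{Low frequencies.} We may assume that $t$ is large. As $\xi\to0$, two roots of $Q$ tend to those of $\lambda^2+c_{m-1}\lambda+c_{m-2}$. They contribute $O(e^{-ct})\sum_j|\hat u_j|$. The other roots are the $i\rho z_j$, and
\begin{equation}\label{unit}
Q(\lambda,i\xi)\Big/\prod_{j=1}^{m-2}(\lambda-i\rho z_j)\to c_{m-2}\qquad\text{as }(\lambda,\xi)\to0.
\end{equation}
On $i\rho\mathcal C$ we have $|\lambda|\lesssim\rho+1/t$. Since every monomial of $Q$ has degree at least $m-2$, it follows that $|S_j|\lesssim(\rho+1/t)^{(m-3-j)_+}$. By Lemma~\ref{L3}(i), the remaining coefficient of $\hat u_j$ in \eqref{rep} is bounded by a constant times
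\[ (\rho+1/t)^{k+(m-3-j)_+}\,W,\qquad W=\begin{cases}t^{m-3}&\text{if }t\rho\leq1,\\ \rho^{3-m}V&\text{if }t\rho>1.\end{cases} \]
By H\"older's inequality, it suffices to show, for every $k$, that
\begin{equation}\label{W}
\|\rho^s(\rho+1/t)^kW\|_{L^r(|\xi|\leq\delta)}\lesssim\Phi_{\sigma,r}(t).
\end{equation}
The ball $t\rho\leq1$ contributes $O(t^{-\sigma})$, and $t^{-\sigma}\lesssim\phi_{l,\sigma,r}$ in all cases.

Outside this ball, fix $\xi'$ and $l$, and put
\[ \rho_1=\frac1{t\sqrt{g_{l,t}}},\qquad \rho_2^2=\frac{g_{l,t}}{th_l+\sqrt{tg_{l,t}}},\qquad v(\rho)=\min\{t\rho,\ g_{l,t}^{-1/2}\}. \]
Since $h_l\leq g_{l,t}$ and $tg_{l,t}\geq1$,
\begin{equation}\label{scales}
1/t\lesssim\rho_1\leq t^{-1/2},\qquad 1/(2t)\leq\rho_2^2\leq\sqrt{g_{l,t}/t}\leq g_{l,t}.
\end{equation}
As $\rho+1/T\geq t^{-1/2}$, we have $G_l+1/T\asymp\sqrt{g_{l,t}}+\rho+1/T$. Hence $(G_l+1/T)^{-1}\lesssim v(\rho)$.

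At $\rho=\rho_2$, we have $G_l^2\asymp g_{l,t}$. Therefore $t\rho_2^2\Gamma_l\asymp y+(1-y)^2\asymp1$, where $y=th_l/(th_l+\sqrt{tg_{l,t}})$. Since $\Gamma_l$ is nondecreasing in $\rho$, we get $T\eps\Gamma_l\gtrsim(\rho/\rho_2)^2$ for $\rho\geq\rho_2$, and
\begin{equation}\label{zone}
T\eps\Gamma_l\lesssim1,\qquad (G_l+1/T)^{-1}\asymp v(\rho)\qquad\text{for }1/t\leq\rho\leq2\rho_2.
\end{equation}
Thus the $l$-th term of $V$ is $O(v(\rho)e^{-c(\rho/\rho_2)^2})$. Its radial contribution to \eqref{W} is at most a constant times
\begin{equation}\label{radial}
\|\rho^\sigma v(\rho)\|_{L^r([1/t,\rho_2],\,d\rho/\rho)}\asymp\phi_{l,\sigma,r}(t,\xi').
\end{equation}
To check \eqref{radial}, note that $\rho^\sigma v$ equals $t\rho^{\sigma+1}$ below $\rho_1$ and $g_{l,t}^{-1/2}\rho^\sigma$ above it. The norm is thus comparable to the value at $\rho_2$ if $\sigma>0$, at $\rho_1$ if $-1<\sigma<0$, and at $1/t$ if $\sigma<-1$. If $\sigma=0$, the logarithm comes from $(tg_{l,t}/2)^{1/2}\leq\rho_2/\rho_1\leq(tg_{l,t})^{3/4}$. If $\sigma=-1$, it comes from $t\rho_1=g_{l,t}^{-1/2}$. Taking the $L^r$ norm in $\xi'$ proves \eqref{W}.
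\end{proof}

To get lower bounds at a fixed time, we replace the average in time by an average in $\rho$. For fixed $\xi'$, let
\[ Y(T,\eps)=\frac1{2\pi i}\oint_{|z|=R}\frac{e^{iTz}}{F(z)}\,dz. \]
Then $\hat K=(i\rho)^{1-N}Y(t\rho,\eps(\rho))$, up to $O(e^{-ct})$ at low frequencies.

\begin{lemma}\label{L4}
For every $C_0$ there is $\eta\in(0,1/2)$ with the following property. If $\eps$ is small, $T\geq1$, $T\eps\Gamma_l\leq C_0$ and $T\eps\notin[\eta,1/\eta]$, then
\[ \frac1\rho\int_\rho^{3\rho}|Y(t\rho',\eps(\rho'))|\,d\rho'\gtrsim\frac1{G_l+1/T}. \]
\end{lemma}

\begin{proof}
By Lemmas~\ref{L1}(i) and~\ref{L3}(i), on $\mathcal C_j$ we have
\[ |\partial_\eps F|\lesssim|B(z_j)|+\eps+1/T\lesssim\Pi_j(T)\lesssim T|F|. \]
Differentiating $Y$ and then moving the contour to $\mathcal C$, we find $|\partial_\eps Y|\lesssim TV$. Since $\Gamma_{l'}\geq(\eps/G_{l'})^2$ for every $l'$, this gives
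\begin{equation}\label{der}
|\eps\,\partial_\eps Y|\lesssim T\eps V\lesssim T\min\{T\eps,(T\eps)^{-1/2}\}.
\end{equation}
Put $L=\max\{1,(G_l+1/T)^{-1}\}$, so that $L\leq T$ and $L\asymp(G_l+1/T)^{-1}$. Let $\rho_*\in[\rho,2\rho]$ and $I=[\rho_*,\rho_*+L/t]\subset[\rho,3\rho]$. On $[\rho,3\rho]$, the quantities $T,\eps,G_l,\Gamma_l$ vary by bounded factors.

At $\rho_*$, Lemma~\ref{L1}(ii) provides a root with $T\Im z_j\lesssim C_0$ and $\Pi_j(L)\lesssim1/L$. By Lemma~\ref{L3}(ii), the mean of $|Y(t\rho',\eps(\rho_*))|$ over $\rho'\in I$ is at least $cL$, where $c=c(C_0)>0$.

On $I$ we have $|\log(\eps(\rho')/\eps(\rho_*))|\leq L/T$. By \eqref{der}, replacing $\eps(\rho_*)$ by $\eps(\rho')$ changes $Y$ by $O(L\sqrt\eta)$, which is at most $cL/2$ for small $\eta$. We conclude by covering $[\rho,2\rho]$ with consecutive intervals $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The upper bounds follow from Theorem~\ref{T1}, with $\nu$ large in (i).

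The supremum in (i) equals $\|\rho^s\hat K\|_{L^r(|\xi|\leq1)}$. Fix $\xi'$ and $l$, and consider the radii $\rho=3^j/t\leq\rho_2$, with $j\geq0$. They are small, by \eqref{scales}. By \eqref{zone}, Lemma~\ref{L4} applies to all of them, except the boundedly many with $t\rho^2\in[\eta,1/\eta]$. At an exceptional radius, $\rho^\sigma v(\rho)$ is comparable to its value at the largest radius below $\sqrt{\eta/t}$, to which the lemma applies. Hence, by \eqref{radial},
\[ \|\rho^\sigma Y(t\rho,\rho)\|_{L^r([1/t,3\rho_2],\,d\rho/\rho)}\gtrsim\phi_{l,\sigma,r}(t,\xi'). \]
Taking the $L^r$ norm in $\xi'$ proves the lower bound. For $q=2$, the two constraints are equivalent. For $q=1$, it suffices to test on a fixed Schwartz function with $\hat f=1$ near the origin.

For (ii), take $\eps=t^{-1/(2-2\theta)}$. By \eqref{theta}, there are $l$ and $\xi'$ with $\tilde h_l\leq\eps^2$ and $\tilde g_l\asymp\eps^{2\theta}$. Then $T\eps=t$ is large, $t\Gamma_l\asymp1$ and $G_l+1/T\asymp\eps^\theta$. By Lemma~\ref{L4} and the continuity of $\hat K$,
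\[ \|\rho^{m-1-\nu}\hat K\|_{L^\infty(|\xi|\geq1)}\gtrsim\eps^{\nu-\theta}=\Psi_\nu(t).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The frequencies $\rho>\delta$ contribute $O(\Psi_\nu)$. Let $\rho\leq\delta$. By Lemma~\ref{L2}, the contour $\mathcal C$ encloses the $\zeta_j$. Since $|z-z_j|\geq\frac12\Im z_j$ on $\mathcal C$, we have there
\[ \prod_j\frac{z-z_j}{z-\zeta_j}=1+O(\rho^{1/3}). \]
Moreover, $\sum_jS_j\hat u_j\to M$ as $(\lambda,\xi)\to0$. We write $\hat w$ as an integral over $i\rho\mathcal C$ and compare it with \eqref{rep}, using \eqref{unit}. This gives
\[ |\partial_t^k(\hat u-M\hat w)|\leq\chi(\rho+1/t)\,(\rho+1/t)^k\,W+Ce^{-ct}, \]
where $\chi$ is bounded and $\chi(y)\to0$ as $y\to0$. For each fixed $\delta'>0$, the function $W$ is exponentially small on $\delta'\leq\rho\leq\delta$. The first claim now follows from \eqref{W}.

Applying this claim to the Schwartz function used in the proof of Theorem~\ref{T2}, we get $\|w(t)\|_{\dot H^s}\asymp\Phi_{\sigma,2}(t)$ for $k=0$. This proves the second claim.
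\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We have $\phi_{l,\sigma,r}=g_{l,t}^{-1/2}\rho_2^\sigma$ and $1/t\leq g_{l,t}\lesssim1$, so (i) follows from \eqref{scales}.

Where $h_l>0$, we have $t\rho_2^2\leq(g_l+1/t)/(h_l+1/t)\leq g_l/h_l$. Thus $t^{\sigma/2}\phi_{l,\sigma,r}$ is bounded by $g_l^{-1/2}(g_l/h_l)^{\sigma/2}$, and converges to it. Where $h_l=0$, it tends to infinity. Fatou's lemma gives the equivalence in (ii). The limit is bounded if and only if $h_l\gtrsim1$.

In (iii), $g_l\asymp1$, so $\phi_{l,\sigma,r}\asymp t^{-\sigma/2}(h_l+t^{-1/2})^{-\sigma/2}$. It remains to integrate against the distribution of $\min_lh_l$.
\end{proof}

\begin{remark}\label{R}
For $u_{m-4}$ and $0\leq\sigma<1$, the worst rate in \eqref{main} is $t^{-\sigma/2}$, whereas \cite[Theorem 2]{D} states $t^{-(\sigma+1)/4}$. Our rate is attained. Let $X=\partial_t-\partial_{x_1}$ and $Q=(X^2+X-\Delta)(X^2+X-2\Delta)$, so that $g_2\equiv0$. For $\rho\asymp t^{-1/2}$, we have $W\lesssim t$, and $S_0=-i\xi_1+O(1/t)$ on $i\rho\mathcal C$. The coefficient of $\hat u_0$ is therefore $-i\xi_1\hat K+O(1)$. By Lemma~\ref{L4}, it is $\gtrsim\sqrt t$ in modulus at some such $\xi$. For $q=2$ and $k=0$, this gives the lower bound $t^{(1-s)/2}=t^{-\sigma/2}$.
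\end{remark}

\section{The influence of curvature when $1<q<2$}\label{sec:Lq}

For $1<q<2$, the Hausdorff--Young inequality need not be sharp on the set where the damping is weak. Let $\mathcal A=\{1\leq|\xi|\leq2\}$. For a function $\phi$ of $\xi'$, put
\[ \mathcal R_q(\phi)=\sup_{\|f\|_{L^q}\leq1}\|\phi\hat f\|_{L^2(\mathcal A)},\qquad
\mathcal K_q(\phi)=\sup_{\mathcal B}|\mathcal B|^{-1/q'}\|\phi\|_{L^2(\mathcal A\cap\mathcal B)}, \]
where $\mathcal B$ runs over all parallelepipeds. Testing on bump functions adapted to $\mathcal B$, as in Knapp's example, we have $\mathcal K_q(\phi)\lesssim\mathcal R_q(\phi)$. Also $\mathcal R_q(\phi)\lesssim\|\phi\|_{L^r(S^{n-1})}$.

\begin{theorem}\label{T5}
Assume Hypothesis~\ref{H}. Let $1<q<2$, $\sigma=n/r+s-(m-3)$ and $\phi_l=\phi_{l,\sigma,\infty}(t,\cdot)$. Let $\mathcal N(t)$ be the supremum in Theorem~\ref{T2}(i), under the constraint $\|f\|_{L^q}\leq1$. For large $t$,
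\[ \mathcal N(t)\lesssim\sum_l\mathcal R_q(\phi_l)\lesssim\sqrt{\log t}\,\sup_{t\leq t'\leq2t}\mathcal N(t'). \]
Up to powers of $\log t$, the middle term equals $\Phi_{\sigma,r}(t)$ if $n\leq2$ or $Q$ is isotropic, and it equals $\sum_l\mathcal K_q(\phi_l)$ if $n=3$.
\end{theorem}

\begin{proof}
The proof of \eqref{W}, with the supremum over $\rho$ as radial norm, gives $\rho^sW\lesssim\rho^{-n/r}\sum_l\phi_l$ for $t\rho\geq1$. Replacing $\mathcal A$ by $\rho\mathcal A$ multiplies $\mathcal R_q$ by $\rho^{n/r}$. The dyadic pieces $f_\rho$ of $f$ satisfy $\sum_\rho\|f_\rho\|_{L^q}^2\lesssim\|f\|_{L^q}^2$, by the Littlewood--Paley inequality. Since the ball $t\rho\leq1$ contributes $O(t^{-\sigma})$, the first bound follows.

For dyadic $\rho\geq1/t$, let $\phi_{l,\rho}=\rho^\sigma v(\rho)$ where $\rho\leq\rho_2(\xi')$, and $\phi_{l,\rho}=0$ elsewhere. By \eqref{zone} and Lemmas~\ref{L1}(ii) and~\ref{L3}(ii), with $L=T$,
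\[ \frac1t\int_t^{2t}|\xi|^{2s}|\hat K(t',\xi)|^2\,dt'\gtrsim\rho^{-2n/r}\phi_{l,\rho}^2\qquad\text{on }\rho\mathcal A. \]
Hence $\mathcal R_q(\phi_{l,\rho})\lesssim\sup_{[t,2t]}\mathcal N$. By \eqref{radial}, $\phi_l^2\lesssim\sum_\rho\phi_{l,\rho}^2$, and the sum has $O(\log t)$ terms. This proves the second bound.

The last statement is clear if $Q$ is isotropic or $n=1$. Otherwise, split the sphere into $O(\log^2t)$ sets $\Sigma$, according to the dyadic sizes of $h_l+1/t$ and $g_{l,t}$. On each of them, $\phi_l$ is comparable to a constant between $t^{-C}$ and $t^C$. They belong to a single semialgebraic family, so their cell decompositions have boundedly many cells \cite{vdD}. If $n=2$, the cells are points and arcs. The part of $\mathcal A$ over an arc lies in a rectangle of comparable area. Thus $\|\phi_l\|_{L^r}\lesssim(\log t)^C\mathcal K_q(\phi_l)$.

Let $n=3$. It suffices to split $\Sigma$ into $O(\log t)$ pieces whose indicators satisfy $\mathcal R_q\lesssim\mathcal K_q$. We may discard a set of measure $O(t^{-C'})$, with $C'$ large, since $\mathcal R_q$ is bounded by the $L^r$ norm. By a finite covering and dilations, we may replace $\mathcal A$ by
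\[ \{\xi_3(x,y,1):\ 1\leq\xi_3\leq2,\ |x|,|y|\leq1\}. \]
Affine maps of $(x,y)$ are linear in $\xi$, and they preserve the ratio $\mathcal R_q/\mathcal K_q$.

The open cells have the form $\{x\in I,\ 0<y-\psi(x)<e(x)\}$. We may take $\psi\in C^2$, with $e$ and $\psi''$ monotone and $\psi''$ of one sign. Since $|\psi|\leq1$, it follows that $|\psi''(x)|\lesssim\operatorname{dist}(x,\partial I)^{-2}$. We discard the $x$ at which this distance, or $e(x)$, is less than $t^{-C'}$. The rest splits into $O(\log t)$ intervals on which $e$ varies by at most a factor $2$, and $|\psi''|$ either does the same or is at most $t^{-C'}$.

After an affine map, the interval is $[0,1]$, $\psi(0)=\psi'(0)=0$, and one of two cases occurs. In the first, $e\asymp1$ and $|\psi''|\lesssim1$, so $\mathcal R_q\asymp\mathcal K_q\asymp1$.

In the second, $e\asymp e_0\leq1$ and $|\psi''|\asymp1$. Strichartz's restriction estimate from $L^{6/5}$ to $L^2$ \cite{St} holds uniformly on the cones $y=\psi(x)+\mathrm{const}$. Indeed, van der Corput's lemma gives decay of order $1/2$ in the variable dual to $\xi_2$, which is all that the $TT^*$ argument \cite{KT} needs. Integrating over these cones, and interpolating with $q=1$ and $q=2$, we get
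\[ \mathcal R_q\lesssim\max\{e_0^{1/2},\,e_0^{3/(2r)}\}. \]
A box of unit size, and one of size $\sqrt{e_0}\times e_0\times1$, give the same lower bound for $\mathcal K_q$.
\end{proof}

\begin{example}
The restriction norm cannot be avoided. Let $n=3$ and
\[ P_4=(\lambda^2-\rho^2/4)(\lambda^2-4\rho^2),\quad P_3=\lambda(\lambda^2-\rho^2),\quad P_2=5(\lambda^2-\rho^2)+(\lambda-2\xi_3)^2. \]
Since $P_2(0,\xi')<0\leq P_2(\pm1,\xi')$, Hypothesis~\ref{H} holds and $g_l\asymp1$. The functions $h_1,h_3=(1\pm2\xi_3')^2$ vanish on circular cones. Let $1<q\leq6/5$ and $\sigma>1/2$. Corollary~\ref{C}(iii), with $\kappa=1/2$, gives $\Phi_{\sigma,r}\asymp t^{-\sigma/4-1/(4r)}$. However, Strichartz's estimate on the nearby circular cones gives
\[ \mathcal N(t)\lesssim\sum_l\|\phi_l\|_{L^2(S^2)}\asymp t^{-\sigma/4-1/8}, \]
which is strictly faster because $r>2$.
\end{example}

\end{document}
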